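\documentclass[12pt]{article}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\MTE}{\mathrm{MTE}}

\begin{document}

\title{Marginal Treatment Effects with Multivalued Treatments:\\ How Many Exclusion Restrictions Are Needed?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which exclusion restrictions identify the marginal treatment effect (MTE) when agents choose among $K\ge3$ treatments by utility maximization. The thresholds and the distribution of heterogeneity are unknown, and the instruments have bounded support. Link two treatments if some instrument is excluded from the comparison between them. If the resulting graph is connected, the MTE is identified for generic distributions of heterogeneity. If it is not, then for every smooth positive density there are outcomes for which even the sign of the MTE is not identified. Hence $K-1$ exclusion restrictions, or two treatment-specific instruments, generically suffice for any $K$. Two such instruments suffice for every multinomial probit, whereas the multinomial logit needs $K-1$. With $K-1$ of them, or with known thresholds, we need no smoothness of the distribution and no known density ratios.
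\end{abstract}

\section{Introduction}

The marginal treatment effect of Heckman and Vytlacil (2005) describes how the gain from a treatment varies with the unobserved taste for it. When the treatment is binary, the propensity score reveals who is at the margin. When there are $K\ge3$ unordered treatments, tastes have $K-1$ dimensions, and propensity scores alone no longer do so.

Tsuda (2022) identifies the MTE conditional on the whole taste vector in the multinomial choice model. His main results, Theorems 3.1 and 6.1, take the choice thresholds as known.\footnote{Numbers refer to the revised version of arXiv:2209.11444.} For $K\ge4$ they also take as known certain ratios of unobserved densities and their derivatives. To recover the thresholds, he gives every non-baseline treatment its own instrument and sends these instruments to infinity. The literature on discrete choice shows how to recover utility indices without large support (Allen and Rehbeck, 2019), but again with one specific regressor for every non-baseline alternative. This amounts to $(K-1)(K-2)$ exclusion restrictions, which is a lot to ask of an application with many fields of study or training programs.

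We first remove the auxiliary conditions. Theorem \ref{thm:specific} identifies the MTE for every $K$ from known thresholds, or from $K-1$ treatment-specific instruments with arbitrarily small support. It needs neither known density ratios nor differentiability.

Our main result, Theorem \ref{thm:order}, covers every pattern of exclusion restrictions. Draw an edge between treatments $i$ and $j$ when some instrument does not affect the preference between them. The MTE is generically identified if and only if this graph is connected. The minimal number of restrictions is therefore $K-1$. When the graph is disconnected, we exhibit an explicit interval of values of the MTE that the data cannot tell apart. Theorem \ref{thm:rank} complements this order condition with a necessary and sufficient rank condition on the propensity scores.

The word ``generically'' cannot be deleted, and Theorem \ref{thm:count} shows why. One treatment-specific instrument is never enough. Two are enough for generic tastes and for all Gaussian tastes, however many treatments there are. Under logit tastes, $K-1$ are necessary.

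The idea behind the main result is a count. Utility maximization forces a symmetry on the derivatives of the choice probabilities. On a connected graph, a rival utility index is described by finitely many functions of $K-2$ variables. Unless it is a rescaling of the true index, it imposes a differential equation on the true expected utility, which is a function of $K-1$ variables. A typical function of $K-1$ variables has too many Taylor coefficients to satisfy any equation in so small a family.

Section 2 presents the model. Section 3 treats known thresholds and $K-1$ specific instruments, and Section 4 treats general exclusion restrictions. Section 5 discusses related work, and Section 6 concludes. All proofs are in Appendix A.

\textbf{Notation.} Let $d:=K-1\ge2$ and $\cK:=\{0,\dots,d\}$. A vector in $\R^d$ is given a zeroth coordinate equal to $0$, except that $p_0:=1-\sum_{k\ge1}p_k$ for probabilities. Let $e_1,\dots,e_d$ be the unit vectors and $e_0:=-\sum_{i\ge1}e_i$. For $j\in\cK$, let $\partial_j$ be the derivative in the direction $e_j$, and put $\cD_k:=\prod_{j\in\cK\setminus\{k\}}\partial_j$. Derivatives of nonsmooth functions are taken in the sense of distributions. ``Smooth'' means $C^\infty$. A \emph{homothety} is a map $r\mapsto ar+b$ with $a\in\R$ and $b\in\R^d$.

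\section{Model}

We observe an outcome $Y=Y_D$, a treatment $D\in\cK$ and instruments $Z\in\R^L$. Covariates are held fixed, and $D_k$ is the indicator of $D=k$. The support $\cZ$ of $Z$ is a compact box with nonempty interior. If the actual support is larger, our positive results apply to every box inside it.

\subsection{Choice Model and Basic Assumptions}

Let $U\in\R^d$ be unobserved and let $R:\cZ\to\R^d$ be an unknown index. The agent chooses $k$ when $U\in C_k(R(Z))$, where
\[
C_k(r):=\{u\in\R^d:\ u_k-r_k>u_j-r_j\text{ for all }j\in\cK\setminus\{k\}\}.
\]
Fix a measurable real function $G$ of the outcome.

\begin{assumption}\label{a:ind}
$(Y_0,\dots,Y_d,U)$ is independent of $Z$.
\end{assumption}

\begin{assumption}\label{a:U}
$R$ is continuous. $U$ has a Lebesgue density $f$, and its support is $\R^d$.
\end{assumption}

\begin{assumption}\label{a:mom}
For each $k$, $E|G(Y_k)|<\infty$, and $\mu_k(u):=E[G(Y_k)\mid U=u]$ has a continuous version.
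\end{assumption}

Continuity of $\mu_k$ gives a meaning to its value at a point. Define
\[
P_k(r):=\int_{C_k(r)}f,\qquad M_k(r):=\int_{C_k(r)}\mu_kf,\qquad P:=(P_1,\dots,P_d).
\]
The data reveal the propensity scores $p(z):=P(R(z))$ and the moments $E[G(Y)D_k\mid Z=z]=M_k(R(z))$.

\subsection{Exclusion Restrictions}

An \emph{exclusion restriction} $(\ell,\{i,j\})$, with $i\ne j$ in $\cK$, states that $R_i(z)-R_j(z)$ does not depend on $z_\ell$. For $j=0$ it says that $z_\ell$ does not enter $R_i$. The researcher maintains a list $\cE$ of such restrictions. The instrument $Z_\ell$ is \emph{specific to treatment $k$} if $\cE$ contains $(\ell,\{i,j\})$ for all distinct $i,j\ne k$. The \emph{exclusion graph} has vertex set $\cK$, and it has the edge $\{i,j\}$ if $(\ell,\{i,j\})\in\cE$ for some $\ell$.

A \emph{structure} is an index $R$ obeying $\cE$ together with a law of $(Y_0,\dots,Y_d,U)$, such that Assumptions \ref{a:ind}--\ref{a:mom} hold. Two structures are \emph{equivalent} if they generate the same law of $(Y,D,Z)$. A parameter is \emph{identified} at a structure if it takes the same value at all equivalent structures. Nothing depends on which treatment is the baseline.

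\section{Identification}

\subsection{The Parameter of Interest}

Let $V_i:=F_{U_i}(U_i)$, and define the thresholds $Q_i(z):=F_{U_i}(R_i(z))$. We study
\[
m_k(z):=\mu_k(R(z))=E[G(Y_k)\mid V=Q(z)],\qquad \MTE_{kj}(z):=m_k(z)-m_j(z).
\]
For $G(y)=y$ this is the MTE of Tsuda (2022) at the point $Q(z)$: the effect for agents who are indifferent among all treatments when $Z=z$. Taking $G$ to be an indicator gives distributional effects.

We label these agents by $z$ because $Q(z)$ itself is not identified from a bounded support. Moving probability mass among agents who choose treatment 2 at every $z$ can change $Q_1$ without changing the data. Our results show that the effect can be identified even though its quantile label is not.

\subsection{Identification Result}

Each $C_k(r)$ is an orthant in the coordinates $(u_j-u_k)_{j\ne k}$. Consequently,
\begin{equation}\label{eq:mtr}
\cD_kP_k=f,\qquad \cD_kM_k=\mu_kf .
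\end{equation}
The ratio $\cD_kM_k/\cD_kP_k$ is unchanged when a homothety is applied to the index. It therefore suffices to recover $R$ up to a homothety.

\begin{theorem}\label{thm:specific}
Let Assumptions \ref{a:ind}--\ref{a:mom} hold.
\begin{enumerate}
\item[(a)] Suppose that for $i=1,\dots,d$ the instrument $Z_i$ is specific to treatment $i$, and that $R_i$ is nonconstant in $z_i$ at each value of $(z_{d+1},\dots,z_L)$. Then $m_k(z)$ is identified for all $k\in\cK$ and $z\in\cZ$.
\item[(b)] Suppose instead that the function $Q$ is known. Then $E[G(Y_k)\mid V=q]$ is identified for all $k\in\cK$ at every interior point $q$ of the support of $Q(Z)$.
\end{enumerate}
\end{theorem}

In the differentiable case the argument is explicit. The symmetry $\partial_iP_j=\partial_jP_i$ gives
\begin{equation}\label{eq:ratio}
\frac{\partial R_i/\partial z_i}{\partial R_j/\partial z_j}=\frac{\partial p_j/\partial z_i}{\partial p_i/\partial z_j}.
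\end{equation}
Integration yields $R$ up to a homothety, and \eqref{eq:mtr} then yields $m_k$. When the thresholds themselves serve as instruments, the left side of \eqref{eq:ratio} is $f_{U_j}(F_{U_j}^{-1}(q_j))/f_{U_i}(F_{U_i}^{-1}(q_i))$. These are the ratios that Assumption 6.6 of Tsuda (2022) requires to be known, so the data already supply them.

\section{Generalization}

We now allow an arbitrary list $\cE$.

\subsection{Assumptions}

\begin{assumption}[Smooth selection]\label{a:smooth}
$R$ is smooth, and at each interior point of $\cZ$ its Jacobian has rank $d$ and no zero column. The density $f$ is continuous and positive, and $P$ is smooth.
\end{assumption}

The condition on the Jacobian says that the instruments are relevant. Our negative results also need the outcomes to be noisy given $U$, since otherwise $Y$ could reveal $U$ directly.

\begin{assumption}[Regular outcomes]\label{a:out}
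For some probability measure $\lambda$, each $(Y_k,U)$ has a density $h_k(y,u)$ with respect to $\lambda\otimes du$ that is continuous in $u$. The function $H_k(y,r):=\int_{C_k(r)}h_k(y,u)\,du$ is smooth in $r$. On compact subsets of $\R^d$, uniformly in $y$, $h_k$ is bounded away from zero and each derivative of $H_k$ in $r$ is bounded.
\end{assumption}

For outcomes with finite support, this just asks for smoothness and positivity. We call a structure \emph{regular} if it satisfies Assumptions \ref{a:smooth} and \ref{a:out}.

\subsection{The Order Condition}

Fix $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1$ and $\chi=1$ near $R(\cZ)$. Let $\Theta$ be the space of polynomials on $\R^d$ of degree at most $d^2+2$, and define
\[
f_\theta:=f-\partial_0\partial_1\cdots\partial_d(\chi\theta),\qquad\theta\in\Theta.
\]
For $\theta$ near $0$ this is a positive density, and $f_0=f$. For a nonempty set $S\subset\cK\setminus\{0\}$, put $\partial_S:=\sum_{j\in S}\partial_j$ and
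\[
m_k^S(z):=\frac{\partial_SM_k(R(z))}{\partial_SP_k(R(z))}.
\]
This is the mean of $G(Y_k)$ among agents who enter or leave treatment $k$ when all treatments in $S$ become slightly more costly. It averages $\mu_k$ over whole margins, whereas $m_k$ evaluates $\mu_k$ at the point where all margins meet.

\begin{theorem}\label{thm:order}
Let $R$ obey $\cE$, and let $(R,f)$ satisfy Assumption \ref{a:smooth}.
\begin{enumerate}
\item[(a)] Suppose that the exclusion graph is connected. For Lebesgue-almost every $\theta$ near $0$, the following holds. At every structure with index $R$ and density $f_\theta$, $m_k(z)$ is identified for all $k\in\cK$ and $z\in\cZ$.
\item[(b)] Suppose that the graph is disconnected, and let $S$ be a component that does not contain $0$. Fix $z\in\cZ$ and $j\ne k$. At every regular structure with index $R$ and density $f$, each of the values
\[
(1-t)\,\MTE_{kj}(z)+t\,\{m_k^S(z)-m_j^S(z)\},\qquad 0\le t<1,
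\]
is the MTE at $z$ of an equivalent regular structure. For suitable binary outcomes and $G(y)=y$, these values include both signs.
\end{enumerate}
\end{theorem}

In part (a), only the distribution of tastes is perturbed. The index and the outcomes are arbitrary, and rival structures need not be smooth. A spanning tree has $K-1$ edges, so $K-1$ restrictions are necessary and generically sufficient. For example, it is enough that each $R_i$ omit one instrument. That instrument may affect all the other indices.

\subsection{The Rank Condition}

Whether a given distribution is exceptional can be decided from the propensity scores. Define the linear space
\[
\cL:=\{\nabla\omega\circ p:\ \omega\in C^\infty(\R^d),\ \text{and }\nabla\omega\circ p\text{ obeys }\cE\}
\]
of maps from $\cZ$ to $\R^d$. It depends only on $p$ and $\cE$. By Lemma \ref{l:basic} it contains $R$ and the constants, so $\dim\cL\ge K$.

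\begin{theorem}\label{thm:rank}
Let $R$ obey $\cE$, and let $(R,f)$ satisfy Assumption \ref{a:smooth}.
\begin{enumerate}
\item[(a)] If $\dim\cL=K$, then for any regular outcomes every $m_k(z)$ is identified within the class of regular structures.
\item[(b)] If $\dim\cL>K$, then there are regular binary outcomes for which some $\MTE_{kj}(z)$, with $G(y)=y$, is not identified within that class.
\end{enumerate}
\end{theorem}

\subsection{Illustration: Counting Treatment-Specific Instruments}

\begin{theorem}\label{thm:count}
Suppose that $\cE$ states only that $J$ of the treatments each have a specific instrument. Let $R$ obey $\cE$, and let Assumption \ref{a:smooth} hold.
\begin{enumerate}
\item[(a)] If $J\le1$, the failure described in Theorem \ref{thm:order}(b) occurs for every $f$.
\item[(b)] If $J\ge2$, the conclusion of Theorem \ref{thm:order}(a) holds. Moreover, every $m_k(z)$ is identified whenever $U$ is Gaussian, with any mean and any nonsingular covariance matrix.
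\item[(c)] If $J\ge K-1$, every $m_k(z)$ is identified for every $f$. If $J\le K-2$ and $f$ is the multinomial logit density, then $\dim\cL>K$ for every $R$.
\end{enumerate}
\end{theorem}

In part (b) the researcher does not know that $U$ is Gaussian. The contrast with the logit comes from independence of irrelevant alternatives. Under the logit, making treatment 1 more costly sends agents to two treatments $i$ and $j$ in fixed proportions, so it teaches us nothing about the comparison between them. For $K=3$, a connected graph is the same as two specific instruments, and there are no exceptional distributions.

\section{Comparison with the Existing Literature}

\subsection{Tsuda (2022) and Lee and Salani\'e (2018)}

Lee and Salani\'e (2018) identify marginal responses by cross-differentiation in models built from threshold-crossing rules with identified thresholds. Tian (2025) extends their analysis when either the thresholds or the distribution of heterogeneity is known. Tsuda (2022) adapts cross-differentiation to the multinomial model, and his proof for $K=3$ already contains a form of \eqref{eq:ratio}.

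Theorem \ref{thm:specific}(b) has the conclusion of his Theorems 3.1 and 6.1. It keeps full support and continuity of $\mu_k$, both of which he uses. It drops his differentiability and boundedness conditions and his Assumption 6.6. Our other results dispense with known thresholds and with the limits at infinity in his Theorem 4.1.

\subsection{Heckman et al.\ (2008) and Mountjoy (2022)}

Heckman, Urzua and Vytlacil (2008) identify pairwise marginal effects with treatment-specific instruments and large support. Mountjoy (2022) identifies margin-specific effects for three treatments from local variation in two specific instruments. Humphries et al.\ (2025) study the difficulties that arise in judge designs, where instruments move several margins at once. Kamat, Norris and Pecenco (2023) compute bounds with discrete instruments. Theorem \ref{thm:order} says exactly which exclusion patterns generically deliver point identification of the multidimensional MTE with continuous instruments.

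\subsection{Allen and Rehbeck (2019) and Kristensen and Zhu (2026)}

The symmetry of cross-derivatives is classical (McFadden, 1981), as is the inversion of choice probabilities (Hotz and Miller, 1993; S{\o}rensen and Fosgerau, 2022). Allen and Rehbeck (2019) use symmetry to identify utility indices when each good has its own regressor. Equation \eqref{eq:ratio} is their idea, and for smooth models Theorem \ref{thm:specific}(a) follows from their argument and \eqref{eq:mtr}. What that theorem adds is the absence of smoothness.

Kristensen and Zhu (2026) extend the symmetry argument to rational inattention models. One of their results uses variation of the Jacobian across further covariates. Another combines a connectedness condition with a specific regressor for every inside alternative. Our graph instead records which exclusions are available at all. To our knowledge, the results of Section 4 are new, and Theorems \ref{thm:order}(a) and \ref{thm:count}(b) are also new as statements about identifying $R$ from choices.

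Counting Taylor coefficients goes back to Hilbert's discussion of his thirteenth problem, and Gromov (1986, Section 2.3.8) applies such counts to generic differential operators. Our notion of genericity follows the idea of prevalence in Hunt, Sauer and Yorke (1992). Lemma \ref{l:gauss} compares Gaussian tails in the spirit of Anderson and Ghurye (1977).

\section{Conclusion}

In the multinomial selection model, a connected exclusion graph is necessary and generically sufficient for identification of the MTE. Known thresholds, known density ratios and large support are not needed. For general graphs we characterize the exceptional distributions only through the rank condition, and we do not claim that the interval in Theorem \ref{thm:order}(b) is the whole identified set. We have not addressed estimation.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
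\item Allen, R. and Rehbeck, J. (2019), ``Identification with additively separable heterogeneity,'' \emph{Econometrica}, 87, 1021--1054.
\item Anderson, T. W. and Ghurye, S. G. (1977), ``Identification of parameters by the distribution of a maximum random variable,'' \emph{Journal of the Royal Statistical Society B}, 39, 337--342.
\item Gromov, M. (1986), \emph{Partial Differential Relations}, Springer.
\item Heckman, J. J., Urzua, S., and Vytlacil, E. (2008), ``Instrumental variables in models with multiple outcomes: the general unordered case,'' \emph{Annales d'\'Economie et de Statistique}, 151--174.
\item Heckman, J. J. and Vytlacil, E. (2005), ``Structural equations, treatment effects, and econometric policy evaluation,'' \emph{Econometrica}, 73, 669--738.
\item Hotz, V. J. and Miller, R. A. (1993), ``Conditional choice probabilities and the estimation of dynamic models,'' \emph{Review of Economic Studies}, 60, 497--529.
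\item Humphries, J. E., Ouss, A., Stavreva, K., Stevenson, M. T., and van Dijk, W. (2025), ``Conviction, incarceration, and recidivism: understanding the revolving door,'' Cowles Foundation Discussion Paper 2442.
\item Hunt, B. R., Sauer, T., and Yorke, J. A. (1992), ``Prevalence: a translation-invariant `almost every' on infinite-dimensional spaces,'' \emph{Bulletin of the American Mathematical Society}, 27, 217--238.
\item Kamat, V., Norris, S., and Pecenco, M. (2023), ``Identification in multiple treatment models under discrete variation,'' arXiv:2307.06174.
\item Kristensen, D. and Zhu, R. (2026), ``Identification of rational inattention--additive random utility models,'' arXiv:2611.14752.
\item Lee, S. and Salani\'e, B. (2018), ``Identifying effects of multivalued treatments,'' \emph{Econometrica}, 86, 1939--1963.
\item McFadden, D. (1981), ``Econometric models of probabilistic choice,'' in \emph{Structural Analysis of Discrete Data with Econometric Applications}, MIT Press.
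\item Mountjoy, J. (2022), ``Community colleges and upward mobility,'' \emph{American Economic Review}, 112, 2580--2630.
\item S{\o}rensen, J. R.-V. and Fosgerau, M. (2022), ``How McFadden met Rockafellar and learned to do more with less,'' \emph{Journal of Mathematical Economics}, 100, 102629.
\item Tian, X. (2025), ``Treatment effects of multi-valued treatments in hyper-rectangle model,'' arXiv:2509.05177.
\item Tsuda, T. (2022), ``Treatment effects with multidimensional unobserved heterogeneity: identification of the marginal treatment effect,'' arXiv:2209.11444.
\end{list}}

\appendix
\section{Proofs and Auxiliary Results}

\subsection{Auxiliary Results}

\begin{lemma}\label{l:basic}
Let Assumption \ref{a:U} hold, and put $W(r):=E[\max_k(U_k-r_k)-\max_kU_k]$.
\begin{enumerate}
\item[(a)] For integrable $h$, $\cD_k\int_{C_k(r)}h=h$. For $\zeta\in C_c^\infty(\R^d)$, $\int_{C_k(r)}\cD_k\zeta=\zeta(r)$.
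\item[(b)] $W$ is $C^1$ with $\nabla W=-P$. The map $P$ is a homeomorphism onto an open set, on which $P^{-1}=-\nabla\Omega$ for a $C^1$ function $\Omega$.
\item[(c)] Under Assumption \ref{a:smooth}, $\partial_jP_i=\partial_iP_j>0$ for distinct $i,j\in\cK$, and $\Omega$ is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The change of variables $u\mapsto(u_j-u_k)_{j\ne k}$ is unimodular. It turns $C_k(r)$ into a lower orthant and the $\partial_j$, $j\ne k$, into the coordinate derivatives.

(b) The integrand defining $W$ is convex and Lipschitz in $r$, and ties have probability zero. Hence $\nabla W=-P$, which is continuous. Let $r\ne r'$. For $u$ near $(r+r')/2$, the maximizers of $u_k-r_k$ and of $u_k-r_k'$ form disjoint sets, so the integrand is not affine on $[r,r']$. By full support, $W$ is strictly convex. Thus $P$ is injective, and it is open by invariance of domain. On its range, the supremum in the convex function $\Omega(p):=\sup_r\{-p\cdot r-W(r)\}$ is attained only at $P^{-1}(p)$. Therefore $\nabla\Omega=-P^{-1}$.

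(c) For $k\in\cK$, $P_k+\partial_kW$ is constant, which gives the symmetry. Replacing $r$ by $r+te_j$ enlarges $C_i(r)$ by a slab whose intersection with a fixed ball has volume of order $t$. Hence $\partial_jP_i>0$. Finally, $\xi^\top\nabla^2W\xi=\sum_{i<j}\partial_jP_i\,(\xi_i-\xi_j)^2>0$ for $\xi\ne0$, so $P^{-1}$ is smooth.
\end{proof}

Tildes denote objects of a second structure, equivalent to the first. Since $P\circ R=\tilde P\circ\tilde R$, we have
\begin{equation}\label{eq:phi}
\tilde R=\phi\circ R,\qquad\text{where }\phi:=\tilde P^{-1}\circ P=-\nabla\tilde\Omega\circ P\text{ on }R(\cZ).
\end{equation}
The \emph{transition map} $\phi$ is continuous and injective. It satisfies $P_k=\tilde P_k\circ\phi$ and $M_k=\tilde M_k\circ\phi$. If $P$ is smooth, then $\sum_i\phi_i\partial_aP_i=-\partial_a(\tilde\Omega\circ P)$ in the interior of $R(\cZ)$. Cross-differentiation gives
\begin{equation}\label{eq:S}
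\sum_{i=1}^d(\partial_a\phi_i\,\partial_bP_i-\partial_b\phi_i\,\partial_aP_i)=0,\qquad1\le a,b\le d.
\end{equation}

\begin{lemma}\label{l:homo}
\begin{enumerate}
\item[(a)] If $\phi$ is locally a homothety on an open subset of $\R^d$ that is dense in $R(\cZ)$, then $\tilde m_k=m_k$ on $\cZ$ for all $k$.
\item[(b)] A continuous map $\xi$ on a connected open subset of $\R^d$ whose Jacobian is $cI$, for a scalar distribution $c$, is a homothety.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Where $\phi(r)=ar+b$, injectivity gives $a\ne0$. By \eqref{eq:mtr}, $f=a^d\tilde f\circ\phi$ and $\mu_kf=a^d(\tilde\mu_k\tilde f)\circ\phi$ almost everywhere. The set $\{f>0\}$ meets every ball in positive measure. Hence $\mu_k=\tilde\mu_k\circ\phi$ on a dense subset of $R(\cZ)$, and by continuity on all of it.

(b) Given $a$, choose $b\ne a$. Then $\partial_ac=\partial_a\partial_b\xi_b=\partial_b\partial_a\xi_b=0$, so $c$ is constant.
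\end{proof}

\subsection{Proof of Theorem \ref{thm:specific}}

\begin{lemma}\label{l:rect}
Let $i\ne j$ belong to $\{1,\dots,d\}$. Suppose that $R(\cZ)$ contains a nondegenerate compact rectangle $I_i\times I_j$ in the variables $(r_i,r_j)$, the other coordinates being fixed. Suppose that on it $\phi_i$ depends only on $r_i$, $\phi_j$ depends only on $r_j$, and the other components of $\phi$ are constant. Then $\phi_i$ and $\phi_j$ are affine there, with the same slope.
\end{lemma}

\begin{proof}
Both $P_i$ and $\tilde P_i$ are strictly decreasing in their $i$th argument. Hence $\phi_i$ is increasing, and so is $\phi_j$. For $l=i,j$, put $T_l:=U_l-\max_{k\ne i,j}(U_k-r_k)$. The pair $(T_i,T_j)$ has support $\R^2$ and a Borel density $\kappa$. Write $(x,y)$ for $(r_i,r_j)$, and let
\[
\sigma(x,y):=\int_0^\infty\kappa(x+t,y+t)\,dt .
\]
We have $P_i(x,y)=\Pr(T_i>x,\,T_i-T_j>x-y)$, and symmetrically for $P_j$. Therefore, for every $x$ and $y$,
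\[
P_i(x,b')-P_i(x,b)=\int_b^{b'}\sigma(x,y)\,dy,\qquad P_j(a',y)-P_j(a,y)=\int_a^{a'}\sigma(x,y)\,dx .
\]
Because $\tilde P$ is a gradient, its line integral around the rectangle $\phi([a,a']\times[b,b'])$ vanishes. That is,
\[
\int_a^{a'}\{P_i(x,b')-P_i(x,b)\}\,d\phi_i(x)=\int_b^{b'}\{P_j(a',y)-P_j(a,y)\}\,d\phi_j(y).
\]
So $\sigma\,d\phi_i(x)\,dy=\sigma\,dx\,d\phi_j(y)$ as finite measures on $I_i\times I_j$.

Let $N:=\{c:\int_{\max I_j}^\infty\kappa(t+c,t)\,dt>0\}$. By full support, $N$ meets every interval in positive measure. Also $\sigma(x,y)>0$ whenever $x-y\in N$. Dividing by $\sigma$ shows that $d\phi_i(x)\,dy=dx\,d\phi_j(y)$ on $\{x-y\in N\}$.

Fix $[b,b']\subset I_j$. Evaluate both measures on $\{y\in[b,b'],\,x-y\in N'\}$, where $N'$ is any Borel set of $c\in N$ with $[b+c,b'+c]\subset I_i$. This gives
\[
\phi_i(b'+c)-\phi_i(b+c)=\phi_j(b')-\phi_j(b)
\]
for almost every such $c$. If $b'-b<|I_i|$, density and continuity extend the equality to all $c$ with $[b+c,b'+c]\subset I_i$. Thus the increments of $\phi_i$ and $\phi_j$ over short intervals are one and the same function of the length. This function is additive and continuous, hence linear.
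\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:specific}]
(a) Fix $(z_{d+1},\dots,z_L)$. As $(z_1,\dots,z_d)$ varies, $R$ fills a box with nonempty interior. Both $R_i$ and $\tilde R_i$ vary only with $z_i$, so $\phi_i$ depends only on $r_i$ on this box. By Lemma \ref{l:rect}, $\phi$ is a homothety there. These boxes cover $R(\cZ)$, so Lemma \ref{l:homo}(a) applies.

(b) Use $Q(Z)$ as the instrument, on a box around $q$. In every structure with the given $Q$, the $i$th index is $F_{U_i}^{-1}(q_i)$. This is continuous and strictly increasing in $q_i$, so part (a) applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:order}(a)}

The \emph{$n$-jet} of a function at $r$ is its Taylor polynomial of degree $n$ at $r$. The $n$-jets of scalar functions form a space of dimension $\binom{n+d}{d}$.

\begin{lemma}\label{l:onto}
Let $L$ be a scalar linear differential operator of order $m$ with smooth coefficients, whose principal symbol at $r$ is not the zero polynomial. Then $L$ maps the $(n+m)$-jets at $r$ onto the $n$-jets at $r$.
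\end{lemma}

\begin{proof}
Take $r=0$, and let $L_0$ be the principal part frozen at $0$. For the inner product $\langle g,h\rangle=(g(\partial)h)(0)$ on polynomials, the adjoint of $L_0$ is multiplication by the symbol, which is injective. So $L_0$ maps homogeneous polynomials of degree $k+m$ onto those of degree $k$. For such a polynomial $h$, $Lh-L_0h$ vanishes to order $k+1$ at $0$. We can therefore match a given $n$-jet one degree at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}(a)]
By Lemma \ref{l:basic}(a), the choice probabilities under $f_\theta$ are $P-\nabla\theta$ near $R(\cZ)$. Let $\mathcal T$ be a spanning tree of the exclusion graph, and put $n:=d^2+1$.

\emph{Step 1: a linear system.} Fix an interior point $z$ of $\cZ$. Let $\tau=\{i,j\}\in\mathcal T$ come from the instrument $\ell$. By Assumption \ref{a:smooth}, there are $d$ coordinates of $z$, including $z_\ell$, in which $R$ is a local diffeomorphism when the others are fixed. Let $X_\tau$ be the image of $\partial/\partial z_\ell$ under this diffeomorphism. It is a smooth vector field without zeros. On a neighborhood $O$ of $R(z)$, every transition map satisfies
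\begin{equation}\label{eq:E}
X_\tau(\phi_i-\phi_j)=0,\qquad\tau=\{i,j\}\in\mathcal T,
\end{equation}
as well as \eqref{eq:S} with $P-\nabla\theta$ in place of $P$. The sets $O$ and the fields $X_\tau$ depend only on $R$. Countably many such sets cover $R(\operatorname{int}\cZ)$, so it suffices to consider one.

For smooth $\phi$, list the $(n-1)$-jets at $r$ of the left sides of \eqref{eq:S} and \eqref{eq:E}. The result is $\Lambda_\theta(r)$ applied to the $n$-jet of $\phi$, where $\Lambda_\theta(r)$ is a matrix that is smooth in $r$. Let $\Gamma$ be the constant matrix that sends this $n$-jet to the trace-free part of the Jacobian of $\phi$. Call $r$ \emph{good} for $\theta$ if $\ker\Lambda_\theta(r)\subset\ker\Gamma$.

\emph{Step 2: each $r\in O$ is good for almost every $\theta$.} Let $\Phi$ be the space of $n$-jets of $\phi$ at $r$ for which the left sides of \eqref{eq:E} have zero $(n-1)$-jet. As $\mathcal T$ is a spanning tree, the $d$ differences $\phi_i-\phi_j$ are linear coordinates for $\phi$. Lemma \ref{l:onto} therefore gives
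\[
\dim\Phi=d\left\{\binom{n+d}{d}-\binom{n+d-1}{d}\right\}=d\binom{n+d-1}{d-1}.
\]
For $\phi\in\Phi$ with Jacobian $A$ at $r$, the left side of \eqref{eq:S} is affine in $\theta$. Its linear part is a second-order operator whose symbol at $r$ is, up to sign,
\[
(A^\top\xi)_a\,\xi_b-(A^\top\xi)_b\,\xi_a .
\]
These polynomials vanish identically for all $a,b$ only if every $\xi\ne0$ is an eigenvector of $A^\top$, that is, only if $A$ is scalar. Let $\Phi_{ab}$ be the open subset of $\Phi$ on which the $(a,b)$ symbol is nonzero.

Consider the smooth map on $\Phi_{ab}\times\Theta$ that gives the $(n-1)$-jet at $r$ of the $(a,b)$ equation in \eqref{eq:S}. Since $\Theta$ contains all $(n+1)$-jets, Lemma \ref{l:onto} shows that this map is a submersion. Its zero set is thus empty or a manifold of dimension
\[
\dim\Theta+\dim\Phi-\binom{n+d-1}{d}=\dim\Theta+\Bigl(d-\frac nd\Bigr)\binom{n+d-1}{d-1}<\dim\Theta .
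\]
The projection of this manifold to $\Theta$ is Lebesgue-null. If $r$ is not good for $\theta$, then $\theta$ lies in one of these finitely many projections.

\emph{Step 3: from jets to transition maps.} By Step 2, for almost every $\theta$ all points of a fixed countable dense subset of $O$ are good. Fix such a $\theta$. The rank of a continuous matrix is locally constant on a dense open set. Let $O'\subset O$ be a dense open set on which this holds both for $\Lambda_\theta$ and for $\Lambda_\theta$ stacked on $\Gamma$. The two ranks agree at good points, and hence throughout $O'$.

On $O'$ we therefore have $\Gamma=\Gamma\Lambda_\theta^+\Lambda_\theta$, and the Moore--Penrose inverse $\Lambda_\theta^+$ is smooth. This identity writes the trace-free part of the Jacobian as a combination, with smooth coefficients, of derivatives of the left sides of \eqref{eq:S} and \eqref{eq:E}. It is an identity between linear differential operators, so it also holds for distributions. Every transition map thus has a scalar Jacobian on $O'$. Both parts of Lemma \ref{l:homo} now give the result.
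\end{proof}

\subsection{Proof of Theorem \ref{thm:order}(b)}

We first construct equivalent structures. Start from a regular structure and a smooth $\omega$. Put $\phi:=\mathrm{id}+\nabla\omega\circ P$, and fix an open ball $B$ containing the support of $\chi$. If the $C^2$ norm of $\omega$ on $[0,1]^d$ is small, then $\phi$ is a diffeomorphism from $B$ onto a neighborhood of that support, and $\chi=1$ near $\phi(R(\cZ))$. Let $\psi:=\phi^{-1}$, and define
\begin{align*}
\eta&:=\{W+\omega(P)-P\cdot\nabla\omega(P)\}\circ\psi-W,\\
\tilde H_k&:=H_k+\chi\,(H_k\circ\psi-H_k)-\eta\,\partial_k\chi,\qquad\tilde h_k:=\cD_k\tilde H_k ,
\end{align*}
where compositions act on the argument $r$.

\begin{lemma}\label{l:glue}
Suppose that $\nabla\omega\circ p$ obeys $\cE$ and that each $\tilde h_k$ is bounded away from zero on the support of $\chi$. Then there is an equivalent regular structure with index $\phi\circ R$ in which $(\tilde Y_k,\tilde U)$ has density $\tilde h_k$.
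\end{lemma}

\begin{proof}
The expression in braces has differential $-P\cdot d\phi$. Hence $\partial_k\eta=P_k-P_k\circ\psi$ for $k\ge1$, and by summation also for $k=0$. It follows that $\int\tilde H_k\,d\lambda=P_k-\partial_k(\chi\eta)$, and so
\[
\int\tilde h_k\,d\lambda=f-\partial_0\cdots\partial_d(\chi\eta)=:\tilde f .
\]
This does not depend on $k$. It is positive and integrates to one. Draw $\tilde U$ from $\tilde f$. Given $\tilde U$, draw the $\tilde Y_k$ independently with $\lambda$-densities $\tilde h_k/\tilde f$.

The function $\tilde H_k-H_k$ has compact support in $r$, so Lemma \ref{l:basic}(a) gives $\int_{C_k(r)}\tilde h_k=\tilde H_k(\cdot,r)$. Moreover, $\tilde H_k(y,\phi(R(z)))=H_k(y,R(z))$. Thus the law of $(Y,D)$ given $Z$ is unchanged. The index $\phi\circ R=R+\nabla\omega\circ p$ obeys $\cE$, and regularity is inherited. Finally, $G$ is $\lambda$-integrable because $h_k$ is locally bounded below, so Assumption \ref{a:mom} holds as well.
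\end{proof}

We will also use the following binary outcomes. Let $\lambda$ be uniform on $\{0,1\}$, let $G(y)=y$ and $\zeta\in C_c^\infty(\R^d)$, and set
\begin{equation}\label{eq:coin}
H_k(y,\cdot)=P_k+\delta(2y-1)\zeta,\qquad H_j(y,\cdot)=P_j\quad(j\ne k).
\end{equation}
For small $\delta>0$ they are regular, with $M_k=(P_k+\delta\zeta)/2$ and $M_j=P_j/2$.

\begin{proof}[Proof of Theorem \ref{thm:order}(b)]
Put $r^*:=R(z)$, $P_S:=\sum_{j\in S}P_j$ and $e_S:=\sum_{j\in S}e_j$. By Lemma \ref{l:basic}(c), $\partial_jP_S$ is positive for $j\notin S$ and negative for $j\in S$. Hence $\Pi:=\prod_{j\in\cK}\partial_jP_S$ has a constant sign. Also $\partial_SP_k=\partial_kP_S\ne0$. The set $C_k(r+te_S)$ is monotone in $t$, so $\nu_k:=\partial_SH_k/\partial_SP_k$ is a probability density with respect to $\lambda$. At $r^*$, the mean of $G$ under $\nu_k$ is $m_k^S(z)$.

Choose $\beta\in C_c^\infty(\R)$ with $\beta\ge0$ and $\beta(0)=1$. For $s\ge0$ and $\varepsilon>0$, let $g$ solve
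\[
g^{(d+1)}(t)=-\frac{s\,f(r^*)}{\Pi(r^*)}\,\beta\Bigl(\frac{t-P_S(r^*)}{\varepsilon}\Bigr),\qquad g(0)=\dots=g^{(d)}(0)=0.
\]
Take $\omega(p):=g(\sum_{j\in S}p_j)$, so that $\phi=\mathrm{id}+g'(P_S)\,e_S$. No edge joins $S$ to its complement, so $\nabla\omega\circ p$ obeys $\cE$.

The following estimates are uniform in $y$, on the support of $\chi$, and for $s$ in a bounded interval. On $[0,1]$ we have $g^{(m)}=O(\varepsilon)$ for $m\le d$, and $g^{(d+1)}=O(1)$. Hence $\phi-\mathrm{id}$ and $\psi-\mathrm{id}$ are $O(\varepsilon)$ in $C^{d-1}$ and $O(1)$ in $C^d$. It follows that $H_k\circ\psi-H_k=O(\varepsilon)$ in $C^{d-1}$. Since $\eta=O(\varepsilon)$ and $\nabla\eta=P-P\circ\psi$, also $\eta=O(\varepsilon)$ in $C^d$. Differentiating $\psi=\mathrm{id}-g'(P_S\circ\psi)\,e_S$ gives
\[
\cD_k\psi=-g^{(d+1)}(P_S\circ\psi)\Bigl(\prod_{j\ne k}\partial_jP_S\Bigr)e_S+O(\varepsilon).
\]
By the chain rule, $\cD_k(H_k\circ\psi)=h_k+\nabla H_k\cdot\cD_k\psi+O(\varepsilon)$. Using $\partial_SH_k=\nu_k\,\partial_kP_S$, we obtain
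\begin{equation}\label{eq:spike}
\tilde h_k=h_k-\chi\,g^{(d+1)}(P_S\circ\psi)\,\Pi\,\nu_k+O(\varepsilon).
\end{equation}
The second term, taken with its sign, is nonnegative. Therefore Lemma \ref{l:glue} applies for small $\varepsilon$.

At the point $\phi(r^*)=r^*+O(\varepsilon)$, equation \eqref{eq:spike} equals $h_k(y,r^*)+sf(r^*)\nu_k(y,r^*)+O(\varepsilon)$. Thus, for every $k$,
\[
\tilde m_k(z)=\frac{m_k(z)+s\,m_k^S(z)}{1+s}+O(\varepsilon).
\]
For fixed $\varepsilon$, $\tilde m_k(z)$ is continuous in $s$ and equals $m_k(z)$ at $s=0$. Given $t<1$, take $\bar s$ with $\bar s/(1+\bar s)>t$, and then take $\varepsilon$ small. The intermediate value theorem on $[0,\bar s]$ yields the stated value.

For the last claim, use \eqref{eq:coin}. Then
\[
\MTE_{kj}(z)=\frac{\delta\,\cD_k\zeta(r^*)}{2f(r^*)},\qquad m_k^S(z)-m_j^S(z)=\frac{\delta\,\partial_S\zeta(r^*)}{2\,\partial_SP_k(r^*)}.
\]
As $d\ge2$, we can choose $\zeta$ so that these have opposite signs.
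\end{proof}

\subsection{Proof of Theorem \ref{thm:rank}}

\begin{proof}
(a) For a regular rival, $\tilde\Omega$ is smooth near the compact set $p(\cZ)$. By \eqref{eq:phi}, $\tilde R\in\cL$. If $\dim\cL=K$, then $\cL$ consists of the maps $aR+b$, and Lemma \ref{l:homo}(a) applies.

(b) There is an $\omega$ such that $\nabla\omega\circ p$ obeys $\cE$ and $\xi:=\nabla\omega\circ P$ is not a homothety on $R(\cZ)$. The set $R(\operatorname{int}\cZ)$ is open, connected and dense in $R(\cZ)$. By Lemma \ref{l:homo}(b), it contains a point $r^*=R(z)$ at which the Jacobian $\xi'(r^*)$ is not scalar.

Apply the construction of Lemma \ref{l:glue} to $t\omega$, with the outcomes \eqref{eq:coin} and $\delta=0$. For small $t>0$ the positivity condition holds. The Jacobian of $\psi$ at $\phi(r^*)$ is $A:=(I+t\xi'(r^*))^{-1}$. It is not scalar, so some $e_j$, $j\in\cK$, is not an eigenvector. For small $t$, $Ae_j$ is close to $e_j$ and hence parallel to none of $e_0,\dots,e_d$. Fix such a $t$ and some $k\ne j$.

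By unique factorization, the polynomials $\prod_{i\ne k}(e_i\cdot x)$ and $\prod_{i\ne k}(Ae_i\cdot x)$ are not proportional. So some homogeneous polynomial $\pi$ of degree $d$ is annihilated by $\cD_k$ but not by the product of the derivatives along the vectors $Ae_i$, $i\ne k$. Let $\zeta\in C_c^\infty(\R^d)$ equal $\pi(\cdot-r^*)$ near $r^*$. Then
\[
\cD_k\zeta(r^*)=0,\qquad\cD_k(\zeta\circ\psi)(\phi(r^*))\ne0.
\]
Use this $\zeta$ in \eqref{eq:coin}, with $\delta>0$ so small that the positivity condition still holds. The true $\MTE_{kj}(z)$ is $0$. In the equivalent structure of Lemma \ref{l:glue}, it is $\delta\,\cD_k(\zeta\circ\psi)/(2\tilde f)$ evaluated at $\phi(r^*)$, which is nonzero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}

\begin{lemma}\label{l:gauss}
Let $F$ be the distribution function of a nondegenerate Gaussian vector $T\in\R^N$, with partial derivatives $F_1,\dots,F_N$. For $y$ in a dense open subset of $\R^N$, the functions $t\mapsto F_l(y+t\mathbf 1)$, $l=1,\dots,N$, are linearly independent.
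\end{lemma}

\begin{proof}
Independence holds exactly when $\det[F_l(y+t_m\mathbf 1)]_{l,m}\ne0$ for some $t_1,\dots,t_N$. These determinants are real analytic in $y$, so it suffices to find one such $y$. We may take $ET=0$. With $\varphi_l$ the density of $T_l$,
\begin{equation}\label{eq:Fl}
F_l(y)=\varphi_l(y_l)\Pr(T_i<y_i\text{ for all }i\ne l\mid T_l=y_l).
\end{equation}
We use induction on $N$, the case $N=1$ being clear. Let $T_1$ have the largest variance. As $y_1\to\infty$, each $F_l$ with $l\ge2$ tends to the corresponding derivative for $(T_2,\dots,T_N)$. By the induction hypothesis, some determinant $\det[F_l(y+t_m\mathbf 1)]_{l,m\ge2}$ is not identically zero. By analyticity, it is nonzero at some $y$ with $y_1<\min_{l\ge2}y_l$.

Fix this $y$ and let $t\to\infty$. The coefficient in the regression of any other $T_i$ on $T_1$ is less than one. So the conditional probability in $F_1(y+t\mathbf 1)$ tends to one. Also $\varphi_l(y_l+t)/\varphi_1(y_1+t)\to0$ for $l\ge2$. Hence the coefficient of $F_1$ in any linear relation is zero. The other coefficients vanish because the determinant is nonzero.
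\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
(a) If $J=0$, the graph has no edges. If $J=1$, the treatment with the instrument is an isolated vertex.

(c) Suppose that $J\ge K-1$. After a change of baseline, Theorem \ref{thm:specific}(a) applies on every box in the interior of $\cZ$, and continuity covers the boundary.

Now suppose that two treatments $i$ and $j$ have no specific instrument, and that $P_k(r)=e^{-r_k}/\sum_le^{-r_l}$. Let $\omega(p)=p_i^2/p_j$ near $p(\cZ)$. Then
\[
\nabla\omega\circ P=2\rho\,e_i-\rho^2e_j,\qquad\rho:=e^{r_j-r_i}.
\]
No specific instrument affects $R_j-R_i$, so $\nabla\omega\circ p$ obeys $\cE$. The Jacobian of $\nabla\omega\circ P$ has rank one, so this map is not a homothety. Hence $\dim\cL>K$.

(b) Relabel so that $Z_1$ and $Z_2$ are specific to treatments 1 and 2. The graph contains the complete graphs on $\cK\setminus\{1\}$ and on $\cK\setminus\{2\}$, so it is connected.

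Let $U$ be Gaussian and let $\phi$ be a transition map. In view of (c), assume that $d\ge3$. Near an interior point of $\cZ$, choose $d$ coordinates, including $z_1$ and $z_2$, in which $R$ is a diffeomorphism. For $l=1,2$, changing $z_l$ moves only $r_l$ and only $\phi_l$. Write $x:=(r_3,\dots,r_d)$. By Lemma \ref{l:rect}, on a small box,
\[
\phi_l=c(x)\,r_l+a_l(x)\quad(l=1,2),\qquad\phi_i=a_i(x)\quad(i\ge3),
\]
with $c$ and the $a_i$ continuous. For $m\ge3$, equation \eqref{eq:S} with $(a,b)=(m,1)$ becomes
\begin{equation}\label{eq:two}
\partial_mc\,(r_1\partial_1P_1+r_2\partial_1P_2)+\sum_{i=1}^d(\partial_ma_i-c\,\delta_{im})\,\partial_1P_i=0,
\end{equation}
where $\delta_{im}$ is the Kronecker symbol. For each fixed $(r_1,r_2)$, this is an identity between distributions in $x$.

Suppose that at some $x$ the $K$ functions
\begin{equation}\label{eq:list}
r_1\partial_1P_1+r_2\partial_1P_2,\quad\partial_1P_1,\ \dots,\ \partial_1P_d
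\end{equation}
of $(r_1,r_2)$ are linearly independent on the box. Evaluating \eqref{eq:two} at $K$ suitable points gives a linear system whose matrix is smooth and invertible near $x$. Then $\partial_mc=0$ and $\partial_ma_i=c\,\delta_{im}$, so $\phi$ is a homothety near that slice. By Lemma \ref{l:homo}(a), it remains to prove independence for a dense set of $x$.

Take a linear relation among the functions \eqref{eq:list}, with coefficients $\gamma,\alpha_1,\dots,\alpha_d$. By analyticity it holds for all $(r_1,r_2)\in\R^2$. We have $P_1=F((r_l-r_1)_{l\ne1})$, where $F$ is the distribution function of the nondegenerate Gaussian vector $(U_l-U_1)_{l\in\cK\setminus\{1\}}$. By symmetry, $\partial_1P_l=F_l$ for $l\ne1$, and $\partial_1P_1=-\sum_{l\ne1}F_l$. With $\alpha_0:=0$ and $\beta_l:=\alpha_l-\alpha_1$, the relation reads
\[
\{\beta_2-\gamma(r_1-r_2)\}F_2+\sum_{l\in\cK\setminus\{1,2\}}(\beta_l-\gamma r_1)F_l=0 .
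\]
Let $r_1\to-\infty$ with $r_1-r_2$ fixed. By \eqref{eq:Fl}, $F_2\to\varphi_2(r_2-r_1)>0$ and the sum tends to zero. Since $r_1-r_2$ is arbitrary, $\beta_2=\gamma=0$.

Next let $r_2\to\infty$. If $\bar F$ is the distribution function of $(U_l-U_1)_{l\ne1,2}$, we obtain
\[
\sum_{l\ne1,2}\beta_l\,\bar F_l\bigl((0,x)-r_1\mathbf 1\bigr)=0\qquad\text{for all }r_1.
\]
The independence property in Lemma \ref{l:gauss} is invariant under shifts along $\mathbf 1$. It therefore holds at $(0,x)$ for a dense set of $x$. For such $x$, all $\beta_l$ vanish. Then $\beta_0=0$ gives $\alpha_1=0$, and so all $\alpha_l$ vanish.
\end{proof}

\end{document}
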